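# A short proof of the classification of distributive varieties of aperiodic monoids with central idempotents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusev classified the varieties of aperiodic monoids with central idempotents whose subvariety lattice is distributive. We give a short proof that uses nothing beyond Birkhoff's completeness theorem. It also shows that, for these varieties, a meet-semidistributive subvariety lattice is already distributive.

## 1. Introduction

Let $\mathbf A_{\rm cen}$ be the class of monoids whose subgroups are trivial and whose idempotents are central.

The symbols $a,b,c,d,g,t,x,y$ denote letters, the symbols $h,p,q,r,s,u,v,w,z$ denote words, and $1$ is the empty word. A word is *linear* if no letter occurs in it twice. For $p=g_1\cdots g_k$ put
$$[p]=t_0\,g_1\,t_1\cdots g_k\,t_k ,$$
where the $t_i$ are new letters, chosen afresh for each bracket. In particular, $[1]$ is a single new letter. We use the following identities:
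$$
\begin{aligned}
\alpha&:& xtyt'xy&\approx xtyt'yx,\\
\beta&:& xtxyt'y&\approx xtyxt'y,\\
\text{A-identities}&:& [p]\,xzx\,[r]&\approx[p]\,x^2z\,[r],\\
\text{C-identities}&:& [p]\,xy\,[q]\,xzy\,[r]&\approx[p]\,yx\,[q]\,xzy\,[r].
\end{aligned}
$$
Here $z$ is any linear word without $x$ and $y$, and $pr$ (respectively $pqr$) is any rearrangement of $z$. The *D-identities* are the mirror images of the C-identities. These three families are the identities $\mathbf a\approx\mathbf a'$, $\mathbf c\approx\mathbf c'$, $\mathbf d\approx\mathbf d'$ of [1], with a new letter attached at each end. For monoids this gives equivalent identities. For $n\ge1$ put
$$
\begin{aligned}
\mathbf P_n&=\operatorname{var}\{x^n\approx x^{n+1},\ x^2y\approx yx^2,\ \text{all A-, C- and D-identities}\},\\
\mathbf Q_n&=\operatorname{var}\{x^n\approx x^{n+1},\ x^ny\approx yx^n,\ x^2y\approx xyx\},\\
\mathbf R_n&=\operatorname{var}\{x^n\approx x^{n+1},\ x^2y\approx yx^2,\ \alpha,\ \beta\}.
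\end{aligned}
$$
The dual of a variety $\mathbf V$ is denoted by $\mathbf V^\delta$. A lattice is *meet-semidistributive* if $Y\wedge X_1=Y\wedge X_2$ implies $Y\wedge X_1=Y\wedge(X_1\vee X_2)$.

**Theorem.** *For a monoid variety $\mathbf V\subseteq\mathbf A_{\rm cen}$ the following are equivalent:*

1. *the subvariety lattice of $\mathbf V$ is distributive;*
2. *the subvariety lattice of $\mathbf V$ is meet-semidistributive;*
3. *$\mathbf V$ is contained in one of $\mathbf P_n,\mathbf Q_n,\mathbf Q_n^\delta,\mathbf R_n,\mathbf R_n^\delta$ for some $n$.*

### Previous work

The equivalence of (1) and (3) is due to Gusev [1]. He later extended the classification to aperiodic monoids with commuting idempotents [2] and to all aperiodic monoids [3]. I know of no proof for $\mathbf A_{\rm cen}$ simpler than the one in [1].

The necessity part of that proof rests on six non-distributivity results involving factor monoids, two of them quoted from [4, 5]. Further lemmas turn the exclusion of these monoids into identities. The sufficiency part uses Head's description of commutative varieties [7] and Lee's reduction of identities modulo $\alpha$ and $\beta$ [8]. It also uses several results of Gusev and Vernikov [6], including the distributivity of $\mathbf Q_n$.

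### What is new

The proof below assumes none of these results.

* Necessity follows from one observation about three words (Lemma 3), applied three times. The words are built directly from an identity that fails. Factor monoids, the auxiliary variety $\mathbf N$ of [1], and all computations with permutations disappear. One construction (§4.2) replaces four of the six non-distributivity results, and the A-identities are handled by a new construction (§4.3).
* Sufficiency is proved for $\mathbf P_n$ and $\mathbf R_n$ together, from two lemmas.
* Condition (2), which appears to be new, comes at no extra cost.

Some ideas are borrowed. The criterion opening §3 is from [6, Lemma 2.19], and the reduction to identities in one or two multiple letters follows [1, 8]. The three words in §4.1 underlie the example in [5]. The use of two linked transposable pairs in §4.2 comes from [1, §3.4]. Stable sets of words are used as in the work of O. Sapir [9].

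The implication (1)⇒(2) is trivial. We prove (3)⇒(1) in §3 and (2)⇒(3) in §4.

## 2. Conventions and elementary facts

A letter is *simple* in a word if it occurs exactly once, and *multiple* if it occurs more often. The simple letters cut a word into possibly empty *blocks*. We write $u_x$ for $u$ with $x$ deleted. We write $u(x,y,\dots)$ for $u$ with all letters deleted except those listed. Deleting letters preserves the validity of an identity.

An *application* of $u\approx v$ to a word replaces a factor $\varphi(u)$ by $\varphi(v)$, or conversely, where $\varphi$ is a substitution. It is *trivial* if $\varphi(u)=\varphi(v)$. Let $\mathbf V\{\sigma\}$ be the subvariety of $\mathbf V$ defined by $\sigma$.

By Birkhoff's theorem, $\mathbf X\wedge\mathbf Y$ satisfies $u\approx v$ if and only if $u$ and $v$ are joined by a chain of words in which each link is an identity of $\mathbf X$ or of $\mathbf Y$. For $\mathbf V\{\sigma\}$, the links are identities of $\mathbf V$ and applications of $\sigma$.

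A set $S$ of words is *stable* for $\mathbf V$ if $v\in S$ whenever $u\in S$ and $\mathbf V$ satisfies $u\approx v$. A word $u$ is an *isoterm* if $\{u\}$ is stable. A set that is stable for two varieties is stable for their meet.

Let $\mathbf V\subseteq\mathbf A_{\rm cen}$. Its free one-generated monoid has no nontrivial group quotient, so it is finite and aperiodic. Hence $\mathbf V$ satisfies $x^n\approx x^{n+1}$ and $x^ny\approx yx^n$ for some $n\geq1$.

**(F1)** For $0\le e<f$, iteration shows that $x^e\approx x^f$ is equivalent within $\mathbf V$ to $x^e\approx x^{e+1}$. The latter holds if and only if $x^e$ is not an isoterm. (An identity with a letter on one side only makes $\mathbf V$ trivial.) When it holds, $x^e\approx x^n$ is central and $x^eu\approx x^eu_x$ for every $u$.

**(F2)** If $\mathbf V$ is not commutative, then $1$ and $x$ are isoterms by (F1). So the two sides of any identity of $\mathbf V$ have the same letters, and the same simple letters in the same order. In particular, $\mathbf V$ is commutative if and only if $xy$ is not an isoterm.

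**(F3)** In any word, $\alpha$ interchanges adjacent non-first occurrences of two letters. Similarly, $\beta$ interchanges a non-first occurrence of one letter with an adjacent non-last occurrence of another.

**(F4)** The identities $\beta$ and $x^2y\approx yx^2$ imply all A-identities. Indeed, let $z'$ and $z''$ be the subsequences of $z$ formed by the letters of $p$ and of $r$, respectively. Between $[p]$ and $[r]$ we have $xzx\approx z'x^2z''\approx x^2z'z''\approx x^2z$.

## 3. Sufficiency

By duality it suffices to treat $\mathbf B\in\{\mathbf P_n,\mathbf Q_n,\mathbf R_n\}$. In this section, implication and equivalence of identities are meant within $\mathbf B$.

Call an identity *prime* if, whenever it holds in $\mathbf X\wedge\mathbf Y$ with $\mathbf X,\mathbf Y\subseteq\mathbf B$, it holds in $\mathbf X$ or in $\mathbf Y$. It is enough to show that

> *every identity is equivalent to a set of prime identities.*

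Indeed, the map sending a subvariety to the set of its prime identities is then injective. It turns joins into intersections and meets into unions, so the subvariety lattice is distributive.

Identities of $\mathbf B$ are prime. So are $x^e\approx x^f$ $(e\neq f)$ and $xy\approx yx$: by (F1) and (F2), each says that a certain word is not an isoterm.

### 3.1. The variety $\mathbf Q_n$

Using $xyx\approx x^2y$, write both sides of a given identity as products of powers of distinct letters. For each letter, with exponents $e,f\ge0$ on the two sides, the identity implies $x^e\approx x^f$. Modulo these prime identities, we may assume that one side is a rearrangement of the powers on the other. Such an identity is equivalent to the set of identities $x^ey^f\approx y^fx^e$, one for each pair of powers whose order is reversed.

It remains to show that $x^ey^f\approx y^fx^e$ is prime. Suppose it holds in $\mathbf X\wedge\mathbf Y$. If $x^e$ or $y^f$ is not an isoterm for one of $\mathbf X,\mathbf Y$, then it holds in that variety by (F1). Otherwise every word in a chain joining its sides is a rearrangement of $x^ey^f$, and so equals one of the two sides in $\mathbf Q_n$. Some link therefore gives the identity in $\mathbf X$ or in $\mathbf Y$.

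### 3.2. The varieties $\mathbf P_n$ and $\mathbf R_n$

Now squares are central in $\mathbf B$, and all A-identities hold, by definition or by (F4).

Consider a word $u=x^{e_0}t_1x^{e_1}\cdots t_mx^{e_m}$ with distinct letters $t_i$. Its *profile* consists of the total $e=\sum e_i$ and the parities of $e_0,\dots,e_m$. Let $\gamma(u)$ be the identity $u\approx x^eu_x$.

**Lemma 1.** *If $v=x^{f_0}t_1x^{f_1}\cdots t_mx^{f_m}$ and $u$ have different profiles, then $u\approx v$ implies $\gamma(u)$ and $\gamma(v)$. Moreover, $\gamma(u)$ is prime.*

*Proof.* Put $f=\sum f_i$. Since $u\approx v$ implies $x^e\approx x^f$, it suffices to derive one of $\gamma(u),\gamma(v)$. If all parities agree and, say, $e<f$, then $u\approx v\approx x^{f-e}u$. Iteration and (F1) give $u\approx x^nu\approx x^eu_x$.

Otherwise we may assume that $e_j$ is odd and $f_j$ is even. Multiply the identity by new letters $t_0$ on the left and $t_{m+1}$ on the right, and move all squares to the front. We obtain $x^{2k}u'\approx x^{2l}v'$, where each $x$ in $u'$ stands between two of the $t$'s. The word $u'$ contains $t_jxt_{j+1}$, and $v'$ contains $t_jt_{j+1}$. Let this $x$ be the $i$th occurrence of $x$ in $u'$.

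The substitutions $t_j\mapsto t_jy$ and $t_{j+1}\mapsto yt_{j+1}$ have the same effect on $v'$. Hence their results on $x^{2k}u'$ are equivalent. Substituting for $y$ and the $t$'s, we get the following rule:

> In any word $x^{2k}w$, where $w$ has as many occurrences of $x$ as $u'$, the $i$th occurrence of $x$ in $w$ commutes with any adjacent factor $s$ not containing $x$.

It follows that every factor $x^\ell$ of $w$ containing the $i$th occurrence commutes with an adjacent such $s$. For even $\ell$ this is clear. For odd $\ell$, the rule interchanges $x^\lambda sx^{\mu+1}$ and $x^{\lambda+1}sx^\mu$ for suitable $\lambda,\mu$ with $\lambda+\mu+1=\ell$. As squares are central, these two words equal $sx^\ell$ and $x^\ell s$ in some order.

Now move the $i$th occurrence in $u'$ to the right end and then to the left end, carrying along each $x$ that it meets. This gives $x^{2k}u'\approx x^eu'_x$. Deleting $t_0$ and $t_{m+1}$ gives $\gamma(u)$.

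Finally, let $\gamma(u)$ hold in $\mathbf X\wedge\mathbf Y$. We may assume that neither variety is commutative. By (F2), every word $v$ in a chain from $u$ to $x^eu_x$ has $v_x=u_x$. Words with the same profile are equal in $\mathbf B$. So either $\gamma(u)$ holds in $\mathbf B$, or the first link that changes the profile implies it. ∎

Call a word *reduced* if it has the form
$$u=h\,t_0u_1t_1\cdots u_mt_m,$$
where $T=\{t_0,\dots,t_m\}$ is its set of simple letters, $h$ is a product of squares of letters, and all $u_i$ are linear.

Every word that begins and ends with a simple letter can be brought to this form. While some block after $t_0$ is not linear, take a shortest factor of the form $xzx$ in it. Replace it by $x^2z$ using an A-identity, and move $x^2$ to the front.

If $x$ occurs $e\ge2$ times in a reduced word $u$, then substitution for the letters of $T$ and the centrality of $h_x$ show that
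$$\gamma(u(x,T))\quad\text{implies}\quad u\approx x^eu_x.\tag{3.1}$$

**Lemma 2.** *Let $u$ be reduced, and let $\hat u$ arise by replacing a factor $xy$ of $u_j$ by $yx$. Suppose that $u\approx\hat u$ fails in $\mathbf B$. Call a word a* variant *if it arises from $u(x,y,T)$ by permuting letters within blocks. Then:*

*(a) neither $x$ nor $y$ occurs in $h$;*

*(b) any identity between two variants that differ between $t_{j-1}$ and $t_j$ implies $u\approx\hat u$;*

*(c) $u\approx\hat u$ is prime.*

*Proof.* (a) If $x$ occurs in $h$, move $x^2$ next to the factor $xy$. Since $y$ is multiple, an A-identity gives
$$x^2\cdot xy=x\cdot x^2y\approx x\cdot xyx=x^2\cdot yx$$
in this context. Thus $u\approx\hat u$ holds in $\mathbf B$, a contradiction. The case of $y$ is symmetric.

(b) Let $\mathbf B=\mathbf P_n$. If $x$ and $y$ occurred together in another block, a C- or D-identity would give $u\approx\hat u$. So the only variants are $u(x,y,T)$ and $\hat u(x,y,T)$. Their identity yields $u\approx \hat u$ on substituting for the letters of $T$ and multiplying by $h$.

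Let $\mathbf B=\mathbf R_n$. By (F3), a non-first occurrence moves freely within its block. Hence the factor $xy$ consists of first occurrences. We may therefore assume that every later block containing both letters contains the factor $xy$, in $u$, in $\hat u$ and in the two variants. The variants are now $u(x,y,T)$ and $\hat u(x,y,T)$, and we substitute as before.

(c) Let $u\approx\hat u$ hold in $\mathbf X\wedge\mathbf Y$. By (3.1), applied to $u$ and $\hat u$, it follows from either of $\gamma(u(x,T))$ and $\gamma(u(y,T))$. So assume that $\mathbf X$ and $\mathbf Y$ both violate these two identities. In particular, neither is commutative.

Take a chain from $u(x,y,T)$ to $\hat u(x,y,T)$. By (a), the word $u(x,T)$ is the only word with its profile, and likewise for $u(y,T)$. By (F2) and Lemma 1, each successive word $v$ of the chain thus satisfies $v(x,T)=u(x,T)$ and $v(y,T)=u(y,T)$. So the chain consists of variants, and (b) applies to one of its links. ∎

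Now take any identity $u\approx v$. If it implies commutativity, it is equivalent to $xy\approx yx$ together with identities of the form $x^e\approx x^f$.

Otherwise attach new letters at both ends and reduce both sides. By (F2), we may assume that
$$u=h\,t_0u_1t_1\cdots u_mt_m,\qquad v=h'\,t_0v_1t_1\cdots v_mt_m$$
are reduced words with the same letters. We argue by induction on the number of multiple letters.

Suppose that $u(x,T)$ and $v(x,T)$ have different profiles for some multiple letter $x$, with totals $e$ and $f$. By Lemma 1 and (3.1), the identity $u\approx v$ is equivalent to
$$\gamma(u(x,T)),\qquad\gamma(v(x,T)),\qquad x^e\approx x^f,\qquad u_x\approx v_x .$$
The first three are prime, and the induction hypothesis applies to the last.

If all profiles agree, then each $v_i$ is a rearrangement of $u_i$, and we may take $h'=h$. If $u\neq v$, some $u_j$ has a factor $xy$ whose letters occur in the opposite order in $v_j$. Interchange them to obtain $\hat u$. The identity $u\approx\hat u$ is prime and follows from $u\approx v$, either because it holds in $\mathbf B$ or by Lemma 2. Thus $u\approx v$ is equivalent to $\{u\approx\hat u,\ \hat u\approx v\}$. The second identity has fewer inversions, so repeating this step finishes the proof of (3)⇒(1). ∎

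## 4. Necessity

Let $\mathbf V\subseteq\mathbf A_{\rm cen}$ have a meet-semidistributive subvariety lattice. Choose $n$ as in §2, and assume that $\mathbf V$ lies in neither $\mathbf Q_n$ nor $\mathbf Q_n^\delta$. The words "holds", "fails" and "isoterm" now refer to $\mathbf V$.

**Lemma 3.** *There are no words $w,w_1,w_2$ and sets $S_1,S_2$ of words such that*

* *$S_i$ is stable for $\mathbf V\{w\approx w_i\}$ for $i=1,2$;*
* *$S_1\cap S_2$ is stable for $\mathbf V\{w_1\approx w_2\}$ and contains $w$ but not $w_1$.*

*Proof.* Put $\mathbf X_i=\mathbf V\{w\approx w_i\}$ and $\mathbf Y=\mathbf V\{w_1\approx w_2\}$. Then $\mathbf Y\wedge\mathbf X_1=\mathbf Y\wedge\mathbf X_2$, so $\mathbf Y\wedge(\mathbf X_1\vee\mathbf X_2)$ satisfies $w\approx w_1$. But $S_1\cap S_2$ is stable for $\mathbf Y$ and for $\mathbf X_1\vee\mathbf X_2$, hence for their meet. ∎

Call three distinct words *independent* if, for any two of them $u,v$, every nontrivial application of $u\approx v$ to one of the three turns $u$ into $v$ or $v$ into $u$. Taking $S_i=\{w,w_i\}$ in Lemma 3 shows that
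$$\text{there are no three independent isoterms.}\tag{4.1}$$

### 4.1. The word $xyx$ is an isoterm, and squares are central

By assumption, $xyx\approx x^2y$ and $xyx\approx yx^2$ both fail. In particular, $\mathbf V$ is not commutative. If $xyx$ were not an isoterm, (F2) would give $xyx\approx x^eyx^f$ with $e+f\ge3$. Then $x^2\approx x^3$, and $x^eyx^f\approx x^2y$ by (F1), a contradiction.

Suppose that $x^2y\approx yx^2$ fails. Then $x^2$ is an isoterm by (F1), so $x^2y$, $xyx$ and $yx^2$ are all isoterms. They are independent: a nontrivial application erases neither $x$ nor $y$, so by length and multiplicity it fixes both. This contradicts (4.1). Hence squares are central.

The remaining two steps use two simple tools.

**Lemma 4.** *Suppose every multiple letter of $u$ occurs exactly twice, in different blocks, and $u\approx v$ holds. Then $v$ arises from $u$ by permuting letters within blocks. Two occurrences in one block keep their order in each of these cases:*

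*(a) $\beta$ fails, and one is a first occurrence and the other a second occurrence;*

*(b) $\alpha$ fails, both are second occurrences, and the corresponding first occurrences lie in different blocks.*

*Proof.* Use (F2). As $xyx$ is an isoterm, for multiple $g$ and simple $t$ we have $u(g,t)=gtg$ if and only if $v(g,t)=gtg$. So $g$ occurs twice in $v$, in the same blocks as in $u$. If the order changed in case (a) or (b), then keeping only the two letters and two suitable simple letters would give $\beta$ or $\alpha$, respectively. ∎

Call a word *neat* if no letter occurs in it more than twice and no factor of length two occurs twice. The following is immediate.

**(N)** Let $\varphi(v)$ be a factor of a neat word $u$, and let $g$ occur twice in $v$. Then $\varphi(g)$ is empty or a multiple letter of $u$. In the latter case, the first and second occurrences of $g$ go to the first and second occurrences of $\varphi(g)$.

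A factor of a block is *alternating* if first and second occurrences alternate in it. In an A- or C-identity, the first occurrences in $z$ are those of the letters of $r$. Inserting new letters into $z$, and into $p$ or $r$, can only strengthen the identity. So a failing identity can be enlarged to a failing one in which $z$ is alternating and begins and ends with first occurrences.

### 4.2. If a C-identity fails, then $\alpha$ and $\beta$ hold

Suppose not. Then there is a failing C-identity, with data $p,q,r,z$ and $k=|z|\ge1$, such that either

* (a) $\beta$ fails, and $z$ is alternating and begins and ends with first occurrences; or
* (b) $\alpha$ fails, and $r$ is empty.

If $\beta$ fails, we have just seen how to arrange (a). If $\beta$ holds, use it to move the letters of $r$ out of $xzy$ to the right. This shows that the identity follows from the one with the letters of $r$ deleted, which therefore also fails. Adding a letter to $z$ and $p$ if necessary gives (b).

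Take seven copies $p_i,q_i,r_i,z_i$ of the data, on disjoint alphabets, and put
$$
w=[c\,d\,p_1\cdots p_7]\ \underbrace{a\,x_1x_2\,y_1y_2\,b}_{\text{short block}}\ [q_1\cdots q_7]\ \underbrace{x_1z_1bz_2x_2\ z_3cz_4dz_5\ y_1z_6az_7y_2}_{\text{long block}}\ [r_1\cdots r_7].
$$
Obtain $w_1$ by interchanging $x_1,x_2$ in the short block, and $w_2$ by interchanging $y_1,y_2$ there. All three words are neat.

*They are isoterms.* By Lemma 4, an identity can only permute letters within blocks, and any two neighbours in the long block keep their order. Any two letters of the short block have some $z_i$ between their second occurrences. If their order in the short block changed, deleting letters would give the failing C-identity.

*They are independent.* Let $u,v,u'\in\{w,w_1,w_2\}$, let $\varphi(u)$ be a factor of $u'$, and let $\varphi(u)\ne\varphi(v)$. Then $\varphi$ erases neither of $x_1,x_2$, or it erases neither of $y_1,y_2$.

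Consider the first case. By (N), the images $\varphi(x_1),\varphi(x_2)$ are letters with adjacent first occurrences. Their second occurrences are separated by $\varphi(z_1bz_2)$, which consists of at most $2k+1$ letters, all multiple. So the second occurrences lie in the long block, and the first ones in the short block.

Apart from the pairs $\{x_1,x_2\}$ and $\{y_1,y_2\}$, any two neighbours in the short block have $z_3cz_4dz_5$ between their second occurrences, which is too long. Comparing lengths, we conclude that $\varphi$ maps $(x_1,b,x_2)$ to $(x_1,b,x_2)$ or to $(y_1,a,y_2)$. The latter is impossible, because in the short block $b$ follows the $x_i$ while $a$ precedes the $y_i$.

So $\varphi$ fixes $x_1,x_2,b$. It must then permute the letters $y_1,y_2$, which stand between the $x_i$ and $b$ in the short block. The order of their second occurrences shows that it fixes both. Hence $u'=u$, and the application produces $v$.

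The second case is the same, with $(x_1,b,x_2)$ and $(y_1,a,y_2)$ exchanged. We have contradicted (4.1). ∎

### 4.3. All A-identities hold

Suppose not. Then $\beta$ fails by (F4). Choose a failing A-identity with $z$ alternating and, subject to this, as short as possible. Then $z\neq1$. By minimality:

**(M)** A factor $gz'g$ of a word can be replaced by $g^2z'$ if $z'$ is linear, alternating, shorter than $z$, and does not contain $g$.

Take five copies $p_i,r_i,z_i$ of the data, on disjoint alphabets, and form a word
$$h=P\ z_1s_1z_2s_2z_3s_3z_4s_4z_5\ R$$
whose displayed *central block* is alternating, as follows. If $|z|$ is even, the $s_i$ are empty, $P=[p_1\cdots p_5]$ and $R=[r_1\cdots r_5]$. If $|z|$ is odd, the $s_i$ are four new letters, and we also append all four inside the appropriate one of these two brackets. By Lemma 4(a), $h$ is an isoterm. Put
$$w=P\ x\,z_1s_1\,b\,z_2\,x\,s_2z_3s_3\,y\,z_4\,b\,s_4z_5\,y\ R,\qquad w_1=x^2w_x,\qquad w_2=y^2w_y .$$

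The *span* of a letter occurring twice is the factor strictly between its occurrences. The letter *encloses* $z_i$ if its span contains all letters of $z_i$. In $w$, the letter $x$ encloses $z_1,z_2$, the letter $b$ encloses $z_2,z_3,z_4$, and the letter $y$ encloses $z_4,z_5$.

For nonempty $G\subseteq\{x,b,y\}$, let $W_G$ be the set of words obtained from $h$ by inserting each letter of $G$ twice into the central block, so that it encloses exactly the same $z_i$ as in $w$.

**Claim 1.** *Each $W_G$ is stable for $\mathbf V$.*

*Proof.* By deleting letters, we may assume that $G=\{g\}$. Let $u\in W_G$ and let $u\approx v$ hold. Then $v_g=h$. Let $T$ be the set of simple letters of $h$. Let $u^{(i)},v^{(i)}$ be the restrictions of $u,v$ to $g$, $T$ and the letters of $z_i$.

Say that a word $v'$ *collapses* if $v'\approx g^2v'_g$ holds. This property is preserved by identities of $\mathbf V$ and by deleting letters other than $g$. By (M) and the choice of $z$,
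$$u^{(i)}\text{ collapses if and only if $g$ does not enclose $z_i$ in $u$.}\tag{4.2}$$
The same is true with $u$ replaced by any word obtained by inserting $g$ twice into the central block of $h$.

Let $I$ be the set of those $i$ for which $g$ encloses $z_i$ in $u$. Then $|I|\ge2$. We note that
$$\text{for $i\in I$, no word equal to $u^{(i)}$ in $\mathbf V$ has a factor $g^2$.}\tag{4.3}$$
Indeed, such a word would collapse. If it has just two occurrences of $g$, this is because squares are central. If it has more, then $x^2\approx x^3$ holds and (F1) applies.

*Some block of $v$ contains $g$ twice.* Otherwise $v$ arises from $v(g,T)$ by substituting words without $g$ for the letters of $T$. The word $v(g,T)$ collapses, since $u(g,T)$ does. So $v$ and $u$ would collapse, contrary to (4.2).

Take any two consecutive occurrences of $g$ in one block of $v$. For each $i\in I$, all letters of $z_i$ lie between them, since otherwise applying (M) to $v^{(i)}$ contradicts (4.3). As $|I|\ge2$, this block is the central one. It contains no third $g$, because each letter of $z_i$ occurs in it only once.

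Fix $i\in I$. Both $u^{(i)}$ and $v^{(i)}$ now have central block $gz_ig$. Every other block of $u^{(i)}$ has at most one letter. Hence $v^{(i)}=\psi(u^{(i)})$, where $\psi$ sends each $t\in T$ to some $g^etg^f$ and fixes the other letters. Therefore
$$u^{(i)}\approx\psi(u^{(i)})\approx\psi^2(u^{(i)})$$
holds. If $v$ had a $g$ outside the central block, the last word would contain $g^2$, contrary to (4.3).

So $v$ is obtained by inserting $g$ twice into the central block of $h$. Applying (4.2) to $u$ and to $v$ gives $v\in W_G$. ∎

Now let $G$ be $\{x,b\}$, $\{b,y\}$ or $\{x,b,y\}$, and let $u\in W_G$. The definition of $W_G$ forces the following, for those of $x,y$ that are present:

* the span of $x$ contains the letters of $z_1s_1z_2$ and the **first** $b$;
* the span of $y$ contains the letters of $z_4s_4z_5$ and the **second** $b$;
* the span of $b$ contains the letters of $z_2s_2z_3s_3z_4$, the second $x$ and the first $y$.

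The word $u$ is neat. Indeed, each multiple letter of $h$ has an occurrence between two simple letters, and distinct letters of $G$ enclose different sets of the $z_i$. Also, $u$ contains no nonempty square.

**Claim 2.** *If $\varphi(w)$ or $\varphi(w_y)$ is a factor of $u$ and $\varphi(x)\ne1$, then $\varphi(x)=x$ and $\varphi(b)=b$. The same holds with $x$ and $y$ exchanged.*

*Proof.* Put $m=|z_1s_1z_2|$. By (N), $\varphi(x)$ is a letter with span $\varphi(z_1s_1bz_2)$. This span has no simple letter, so $\varphi(x)\in G$.

The span has at most $m+1$ letters, so $\varphi(x)\neq b$. It has no more second occurrences than $z_1s_1z_2$, which has as many as $z_4s_4z_5$. So $\varphi(x)\ne y$.

Thus $\varphi(x)=x$. By length, the span of $x$ consists exactly of $b$ and the letters of $z_1s_1z_2$, and $\varphi(b)$ is one of these letters. The span of $\varphi(b)$ has no simple letter either, so $\varphi(b)=b$.

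For $y$, count first occurrences instead of second ones. ∎

We now verify the conditions of Lemma 3.

Consider an application of $w\approx w_1$ to a word of $W_{\{b,y\}}$. If $\varphi(w)$ is a factor of this word, then $\varphi(x)=1$ by Claim 2, since $x$ is absent. If $\varphi(w_1)$ is a factor, then $\varphi(x)=1$ since there are no squares. So the application is trivial. With Claim 1, this shows that $W_{\{b,y\}}$ is stable for $\mathbf V\{w\approx w_1\}$. Hence so is
$$S_1=\{u: u_x\in W_{\{b,y\}}\}.$$
In the same way, $S_2=\{u:u_y\in W_{\{x,b\}}\}$ is stable for $\mathbf V\{w\approx w_2\}$. The set $S_1\cap S_2=W_{\{x,b,y\}}$ contains $w$ but not $w_1$.

Finally, consider an application of $w_1\approx w_2$ to $u\in W_{\{x,b,y\}}$. Say $\varphi(w_2)$ is a factor of $u$; the other case is symmetric. Then $\varphi(y)=1$, as there are no squares. If $\varphi(x)\neq1$, Claim 2 gives $\varphi(b)=b$, so the span of $b$ in $u$ is
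$$\varphi(z_2\,x\,s_2z_3s_3z_4).$$
By (N), this is too short to contain both $x$ and $y$ as well as the letters of $z_2s_2z_3s_3z_4$. Hence $\varphi(x)=\varphi(y)=1$, and the application is trivial.

With Claim 1, this shows that $S_1\cap S_2$ is stable for $\mathbf V\{w_1\approx w_2\}$, contradicting Lemma 3. ∎

### 4.4. End of the proof

By §4.1, the variety $\mathbf V$ satisfies $x^2y\approx yx^2$. If a C-identity fails, then $\mathbf V\subseteq\mathbf R_n$ by §4.2. Dually, if a D-identity fails, then $\mathbf V\subseteq\mathbf R_n^\delta$. Otherwise $\mathbf V\subseteq\mathbf P_n$ by §4.3. This proves (2)⇒(3) and the theorem. ∎
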